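# Tame linear division by holomorphic matrices, with sharp loss of derivatives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andersson gave a residue criterion for solving $f\psi=\phi$, where $f$ is a generically surjective holomorphic $r\times m$ matrix and $\phi$ is smooth. He obtained $C^k$ solutions with a loss of $c_n+2M$ derivatives, where $M$ is the order of a residue current. We show that every holomorphic matrix has a single linear solution operator with a constant loss in all Hölder norms. If the cokernel is Cohen–Macaulay, in particular in the generic case $\operatorname{codim}Z=m-r+1$, the loss is at most the multiplicity of the cokernel. This bound is sharp. If $f$ fails to be surjective only at isolated points, the optimal loss is exactly the Artin–Rees number.

## 1. Introduction

Let $f$ be an $r\times m$ matrix of holomorphic functions on an open set $X\subset\mathbb C^n$. Put $\mathcal M=\operatorname{im}f\subset\mathcal O^r$ and $\mathcal F=\mathcal O^r/\mathcal M$. Then $Z=\operatorname{supp}\mathcal F$ is the set where $f$ is not surjective. We write $\|\cdot\|_t$ for the $C^t$ norm, which is a Hölder norm when $t\notin\mathbb N$.

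A vector $\phi\in C^k$ satisfies the jet condition $(J_k)$ if for each $w\in X$ there is a vector $q$ of polynomials in $z,\bar z$ with
$$\phi-fq=o(|z-w|^k).$$
It satisfies $(J_\infty)$ if it is smooth and satisfies every $(J_k)$. By Krull's theorem, this means that $f\psi=\phi$ is solvable in formal power series at each point. It is clearly necessary for smooth solvability.

### Known results

Malgrange [M] proved that $(J_\infty)$ is sufficient, even for real-analytic $f$. Bierstone and Schwarz [BS] obtained a continuous linear solution operator. In that generality the loss of derivatives cannot be constant (Example 4). For semialgebraic matrices and fixed $k$, Fefferman and Luli [FL] characterized the smooth $\phi$ that admit a $C^k$ solution.

For holomorphic, generically surjective $f$, Andersson [A2, Theorem 1.1] proved that a smooth solution exists if $R^f\bar\partial^\beta\phi=0$ for all $\beta$, where $R^f$ is a residue current supported on $Z$. The condition is necessary when $\operatorname{codim}Z=m-r+1$. Andersson and Wulcan [AW] removed the codimension restriction by using the current of a free resolution.

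The best general quantitative result I know is in [A2, §7.2], following [A1] for $r=1$. Let $M$ be the order of $R^f$. If $\phi\in C^{k+c_n+2M}$ and the residue condition holds for $|\beta|\le k+c_n+M$, then there is a $C^k$ solution. Here $c_n$ depends only on $n$. This statement treats one $k$ at a time.

### New results

We use two algebraic invariants. The first is the Samuel multiplicity of the stalk $\mathcal F_w$. The second is the Artin–Rees number
$$\operatorname{ar}(w)=\min\{\alpha\in\mathbb N:\ \mathcal M_w\cap\mathfrak m_w^{k+\alpha}\mathcal O_w^r\subset\mathfrak m_w^k\mathcal M_w\ \text{ for all }k\ge0\}.$$

**Theorem.** *Let $K\subset X$ be compact.*

**A.** *For every $f$ there are an integer $\mu$ and a linear map $T$ with values in $C_c^\infty(X)^m$, defined on all $\phi$ supported in $K$ that satisfy $(J_\infty)$, such that*
$$fT\phi=\phi,\qquad \|T\phi\|_s\le C_s\|\phi\|_{s+\mu}\tag{1}$$
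*for every non-integer $s>0$.*

**B.** *Suppose that each $\mathcal F_w$, $w\in K$, is zero or Cohen–Macaulay of multiplicity at most $e$. Then one can take $\mu=e$. Moreover, $T$ extends linearly, independently of $s$, so that (1) holds for every $\phi\in C^{s+e}$ supported in $K$ that satisfies $(J_{\lfloor s\rfloor+e})$.*

**C.** *If every point of $K\cap Z$ is isolated in $Z$, the conclusions of B hold with $e$ replaced by $\max_K\operatorname{ar}$.*

**D.** *Let $f$ be arbitrary, let $w$ be an interior point of $K$, and let $0\le\mu<\operatorname{ar}(w)$. There are arbitrarily large non-integer $s$ for which no choice of smooth solutions, linear or not, satisfies (1).*

Part A needs no hypothesis on $f$. After a cutoff, it applies to every $\phi$ covered by [A2, Theorem 1.1] or [AW]. The other parts have the following consequences.

* **The generic case.** If $\operatorname{codim}Z=m-r+1$, then $\mathcal F$ is Cohen–Macaulay, since the Buchsbaum–Rim complex resolves it [E, A2.6]. So B applies. Neither the loss $e$ nor the order of the jet condition can be lowered in general (Example 1). The old bound $c_n+2M$ can be arbitrarily large while $e=3$ (Example 2).
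* **Isolated points.** By C and D the optimal loss is exactly the Artin–Rees number. A current of order $M$ supported at $w$ is killed by $\mathfrak m_w^{M+1}$, and holomorphic sections that annihilate $R^f$ lie in $\mathcal M$ [A2]. Hence $\operatorname{ar}(w)\le M+1$, compared with $c_n+2M$.
* **One function.** If $m=r=1$ and $f$ is not the zero germ, both invariants equal the order of vanishing of $f$. This order is therefore the optimal loss.
* **Polynomials.** For a complete intersection of degrees $d_1,\dots,d_m$, Bézout's theorem bounds the loss by $d_1\cdots d_m$. This value is attained (Example 3).

I do not determine the optimal loss for every individual $f$. In particular, when $\dim Z>0$, I do not claim that $e$ is always smaller than $c_n+2M$.

The proofs use neither residue currents nor resolution of singularities. As in [A1], we treat $\bar z$ as an independent variable. We approximate $\phi$ holomorphically at each scale and divide the approximations by Cauchy integrals. Such approximation goes back to Dyn'kin; see [BK] for its recent use in quasianalytic division. The sharp exponent comes from two further ingredients: a weighted norm adapted to commuting matrices (§3), and a way of changing the projection between scales at no extra cost (Lemma 7).

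## 2. Preliminaries

Throughout, $t>0$ is a non-integer, $k=\lfloor t\rfloor$, and $0<\rho\le1$. Constants in $\lesssim$ may depend on $t$ and $f$. They do not depend on $\phi$, on $\rho$, or on the centres and coordinates chosen below. The first two lemmas are standard.

**Lemma 1.** *There are linear maps $\phi\mapsto\Phi_\rho$ from $C_c(\mathbb C^n)$ to entire functions of $(z,\omega)\in\mathbb C^{2n}$ with the following property. If $P(z,\bar z)$ is the Taylor polynomial of order $k$ of $\phi\in C^t$ at $w$, then for each fixed $R$,*
$$|\Phi_\rho(z,\omega)-P(z,\omega)|\lesssim\rho^t\|\phi\|_t\qquad\text{when } |z-w|,\ |\omega-\bar w|\le R\rho .$$

*Proof.* Take a Schwartz function whose Fourier transform has compact support and equals $1$ near $0$. It has the form $\kappa(z,\bar z)$, where $\kappa$ is entire and rapidly decreasing on each tube $|\omega-\bar z|\le R$. Put
$$\Phi_\rho(z,\omega)=\rho^{-2n}\int\kappa\Big(\frac{z-\zeta}{\rho},\frac{\omega-\bar\zeta}{\rho}\Big)\phi(\zeta)\,dV(\zeta).$$
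This operator reproduces polynomials, and $|\phi-P|(\zeta)\lesssim\|\phi\|_t|\zeta-w|^t$. ∎

In particular, $|\Phi_{\rho/2}-\Phi_\rho|\lesssim\rho^t\|\phi\|_t$ when $|\omega-\bar z|\lesssim\rho$.

**Lemma 2.** *Let $s>0$ be a non-integer and $\rho_j=2^{-j}\rho_0$. Suppose that smooth functions $u_j$ on a ball satisfy $|D^\beta u_j|\lesssim\rho_j^{s-|\beta|}$ for $|\beta|\le\lfloor s\rfloor+1$. Then $\|\sum u_j\|_s\lesssim1$.*

*Proof.* The series of derivatives of order at most $\lfloor s\rfloor$ converge uniformly. To compare the top derivatives at $z$ and $z'$, use the mean value theorem for the terms with $\rho_j>|z-z'|$, and the size bound for the others. ∎

Say that $f$ *has loss $\mu$ at $0$* if (1) holds on some ball $V$ about $0$, with $T$ linear, for all $\phi$ compactly supported in $V$ that satisfy $(J_\infty)$. By shrinking $V$ and multiplying $T\phi$ by a cutoff, we can make $T\phi$ supported in any prescribed neighbourhood of $0$.

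The jet conditions are preserved by multiplication by smooth functions. A finite partition of unity therefore reduces A, B and C to their local versions.

**Lemma 3.** *The local versions of A, B and C, with a given loss, depend only on the isomorphism class of $\mathcal F_0$.*

*Proof.* If $f$ and $f'$ have isomorphic cokernels at $0$, there are holomorphic matrix germs with
$$af=f'a_1,\qquad bf'=fb_1,\qquad I-ba=fc.$$
If $\phi$ satisfies $(J_k)$ for $f$, then $a\phi$ satisfies it for $f'$. Given $T'$ for $f'$, take $T=c+b_1T'a$. ∎

A free module, including the zero module, has loss $0$.

## 3. An estimate for commuting matrices

Let $A_1,\dots,A_p$ be commuting $e\times e$ matrices of bounded norm. For $y\in\mathbb C^p$ and $q=(q_1,\dots,q_p)\in(\mathbb C^e)^p$, put
$$\delta q=\sum_j(y_j-A_j)q_j.$$
Choose an orthonormal basis $b_0,\dots,b_{e-1}$ such that each $V_i=\operatorname{span}(b_i,\dots,b_{e-1})$ is invariant. Let $a_i=(a_{i1},\dots,a_{ip})$ be the joint eigenvalue on $V_i/V_{i+1}$. For $v=\sum v_ib_i$ set
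$$|v|_\rho=\sum_i\rho^i|v_i|,\qquad\text{so that}\qquad \rho^{e-1}|v|\le|v|_\rho\lesssim|v|.\tag{2}$$

Let $Y$ be a bounded matrix preserving all the $V_i$, with diagonal part $\Lambda$. Then $N=Y-\Lambda$ satisfies $|Nv|_\rho\lesssim\rho|v|_\rho$. The finite expansion
$$(\lambda-Y)^{-1}=\sum_{l<e}\big[(\lambda-\Lambda)^{-1}N\big]^l(\lambda-\Lambda)^{-1}$$
gives
$$|(\lambda-Y)^{-1}v|_\rho\lesssim\Big(1+\frac{\rho}{\operatorname{dist}(\lambda,\operatorname{spec}Y)}\Big)^{e-1}|(\lambda-\Lambda)^{-1}v|_\rho.\tag{3}$$

Fix $\varepsilon>0$ and $y^0\in\mathbb C^p$. Assume that the spectrum of each $A_j$ is at distance at least $\varepsilon\rho$ from the circle $\Gamma_j=\{|\zeta_j-y_j^0|=\rho\}$. For entire $h:\mathbb C^p\to\mathbb C^e$, define
$$Sh=\frac1{(2\pi i)^p}\int_{\Gamma_1\times\dots\times\Gamma_p}\prod_j(\zeta_j-A_j)^{-1}h(\zeta)\,d\zeta.\tag{4}$$
Cauchy's theorem gives $S(\delta q)=0$ for entire $q$. By (3), $|Sh|_\rho\lesssim\sup_{\prod\Gamma_j}|h|_\rho$.

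**Proposition 4.** *Let $B$ be a fixed ball containing all the $a_i$ and $B(y^0,1)$. Let $u\in C^t(\bar B,\mathbb C^e)$ satisfy $(J_k)$ for $\delta$, with $\|u\|_t\le1$. Let $P(y,\bar y)$ be its Taylor polynomial of order $k$ at $y^0$. Then*
$$|SP(\cdot,\eta)|_\rho\lesssim\rho^t\qquad\text{for }|\eta-\bar y^0|\lesssim\rho.$$

*Proof.* **Step 1: scalar division.** Let $\tau>1$ be a non-integer. Suppose that $g\in C^\tau(\bar B)$ and $\bar\partial^\beta g(a)=0$ for $|\beta|<\tau$. Then
$$g=\sum_j(y_j-a_j)g_j,\qquad \|g_j\|_{\tau-1}\lesssim\|g\|_\tau .$$
Indeed, each monomial of the Taylor polynomial at $a$ is divisible by some $y_j-a_j$. For the Taylor remainder $R$, use the functions $R\,(\bar y_j-\bar a_j)/|y-a|^2$. Their derivatives of order $l\le\lfloor\tau\rfloor$ are $O(\|g\|_\tau|y-a|^{\tau-1-l})$, which gives the $C^{\tau-1}$ bound.

**Step 2: successive division.** Put $I=\min(k,e)$. We construct $\mathbb C^p$-valued functions $\psi^i$, for $0\le i<I$, with $\|\psi^i\|_{t-i-1}\lesssim1$. We require that, for $0\le i\le I$,
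$$u^i=u-\sum_{l<i}\delta(\psi^lb_l)$$
takes values in $V_i$ and satisfies $(J_{k-i})$ with $V_i$-valued polynomials. Note that $\|u^i\|_{t-i}\lesssim1$.

Suppose that $u^i$ has been constructed and $i<I$. Put $N=k-i$, and let $g$ be the $b_i$-component of $u^i$. The jet condition at $a_i$ gives $\bar\partial^\beta g(a_i)=0$ for $|\beta|\le N$. Step 1 gives $g=(y-a_i)\cdot\psi^i$, so $u^{i+1}$ takes values in $V_{i+1}$.

We check its jet condition at a point $c$. Choose a $V_i$-valued polynomial tuple $q$ with $u^i-\delta q=o(|y-c|^N)$. Let $\pi$ be the Taylor polynomial of order $N-1$ of $\psi^i$ at $c$, and put $q'=q-\pi b_i$. Then
$$u^{i+1}-\delta q'=o(|y-c|^{N-1}).$$
The $b_i$-component $w=(w_1,\dots,w_p)$ of $q'$ satisfies
$$(y-a_i)\cdot w=o(|y-c|^N)+|y-a_i|\,o(|y-c|^{N-1}).$$
It follows that there are polynomials $w_{lj}=-w_{jl}$ with
$$w_j=\sum_l(y_l-a_{il})w_{lj}+O(|y-c|^N).$$
For $c=a_i$, this holds because the homogeneous parts of $w$ of degree less than $N$ are relations among the $y_l-a_{il}$, hence Koszul relations. For $c\ne a_i$, it holds because one of the $y_l-a_{il}$ is a unit at $c$.

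Subtract $\sum_lw_{lj}(y_l-A_l)b_i$ from $q'_j$. Since the $A_j$ commute, $\delta q'$ is unchanged. The $b_i$-component is now $O(|y-c|^N)$ and may be discarded. This completes the induction.

**Step 3: polynomial approximation.** Let $Q^i$ be the Taylor polynomial of order $k-i-1$ of $\psi^i$ at $y^0$. Put $Q=\sum_{i<I}Q^ib_i$ and
$$E=P-\delta Q=(P-u)+u^I+\sum_{l<I}\delta\big((\psi^l-Q^l)b_l\big).$$
With $r_i=\rho+|y^0-a_i|$, we claim that
$$|E_i|\lesssim r_i\,\rho^{t-i-1}\qquad\text{on }|y-y^0|\le\rho.\tag{5}$$

The term $P-u$ is $O(\rho^t)$. The $l$-th term of the sum has $b_l$-component $O(r_l\rho^{t-l-1})$. Its $b_i$-components for $i>l$ are $O(\rho^{t-l-1})$, hence $O(\rho^{t-i})$, and its other components vanish.

If $I=e$, then $u^I=0$. Otherwise $I=k$. The $b_k$-component of $u^k$ then vanishes at $a_k$, so it is $O(r_k^{t-k})$, hence $O(r_k\rho^{t-k-1})$. The components with $i>k$ are $O(1)$, hence $O(\rho^{t-i})$. This proves (5).

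Since $E$ is a polynomial of degree at most $k$, (5) also holds for $E(y,\eta)$ when $|y-y^0|,|\eta-\bar y^0|\lesssim\rho$.

**Step 4: conclusion.** We have $SP=\sum_iS(E_ib_i)$. For given $i$, choose $j$ maximizing $|y_j^0-a_{ij}|$. Then $|\zeta_j-a_{ij}|\gtrsim r_i$ on $\Gamma_j$, so (3) gives
$$|(\zeta_j-A_j)^{-1}b_i|_\rho\lesssim\rho^i/r_i.$$
Apply this resolvent first in (4). Each of the others has operator norm $O(1/\rho)$ for $|\cdot|_\rho$. Therefore
$$|S(E_ib_i)|_\rho\lesssim\rho\cdot\frac{\rho^i}{r_i}\cdot r_i\rho^{t-i-1}=\rho^t.\qquad∎$$

## 4. Proof of B

Let $\mathcal F_0$ be Cohen–Macaulay of dimension $d$ and multiplicity $e$. If $d=n$ it is free, so assume $p=n-d\ge1$.

### 4.1. A family of projections

After a generic linear change of coordinates, $\mathcal F_0/(z_1,\dots,z_d)\mathcal F_0$ has dimension $e$ [BH, §§4.6–4.7]. By Lemma 3 we may assume that $r=e$ and that the standard generators give a basis of this quotient.

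Let $g=(\ell_1,\dots,\ell_n)$ be a tuple of linear forms close to $g_0=(z_1,\dots,z_n)$, and put $\pi_g=(\ell_1,\dots,\ell_d)$. Pull $\mathcal F$ back to $(z,g)$-space. It is Cohen–Macaulay at $(0,g_0)$, and $(\pi_gz,\,g-g_0)$ is a system of parameters. By Weierstrass preparation it is finite over the ring of convergent series in these parameters. Being Cohen–Macaulay, it is then free over that ring, with the standard generators as a basis.

We can therefore choose balls $U\subset\mathbb C^n$ and $W\subset\mathbb C^d$ about $0$, and a product $G=G_1\times\dots\times G_n$ of balls about $g_0$, with these properties:

* $Z$ has pure dimension $d$ near $\bar U$.
* For each $g\in G$ we have $|z|/2\le|gz|\le2|z|$, and $\pi_g:Z\cap U\cap\pi_g^{-1}W\to W$ is finite.
* The direct image of $\mathcal F$ under this map is free on the standard generators.

For a linear form $\ell$, let $Y_\ell(x,g)$ be the matrix of multiplication by $\ell$ on this direct image. These matrices commute. They are linear in $\ell$, holomorphic and bounded in $(x,g)$, and depend on $g$ only through $\pi_g$. The eigenvalues of $Y_\ell(x,g)$ are the values of $\ell$ on $Z\cap U\cap\pi_g^{-1}(x)$.

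For each $x$ and $\pi_g$, triangularize all the $Y_\ell$ in one orthonormal basis. We use this basis to define $|\cdot|_\rho$ over $x$. No continuity of the basis in $x$ is needed.

We also use the following standard fact.

$(\ast)$ *Let $\mathcal G$ be a coherent sheaf on $W\times\mathbb C^q$, finite over $W$, whose direct image is free on $e$ sections. Let $A_j(x)$ represent multiplication by the coordinate $y_j$. Then the relations among these sections on $W\times\mathbb C^q$ are generated by the columns of the matrices $y_j-A_j(x)$.*

Indeed, the quotient of $\mathcal O^e$ by these columns is finite over $W$. Its direct image is generated by $e$ elements and maps onto a free sheaf of rank $e$, so the map is an isomorphism.

Write $gz=(x,y)$ and $A_j(x)=Y_{\ell_{d+j}}(x,g)$. By $(\ast)$, the matrix
$$\delta_g=\big(y_1-A_1(x),\dots,y_p-A_p(x)\big)$$
has the same image as $f$ on $U\cap\pi_g^{-1}W$.

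We need two identities with uniformly bounded coefficients. First,
$$\ell(z)-Y_\ell(\pi_gz,g)=f(z)\,w_\ell(z,g),\tag{6}$$
with $w_\ell$ holomorphic near $(0,g_0)$ and linear in $\ell$. This holds because the columns on the left are relations in $\mathcal F$.

Second, let $g'$ be obtained from $g$ by replacing one form $\ell_i$, with $i\le d$, by $\ell_i'$. Consider
$$\tau=(\pi_g,\ell_i'):\mathbb C^n\to\mathbb C^{d+1}.$$
Write the target coordinates as $(\hat x,\sigma,\sigma')$, where $\sigma$ and $\sigma'$ correspond to $\ell_i$ and $\ell_i'$. Put $x=(\hat x,\sigma)$, $x'=(\hat x,\sigma')$ and
$$L=\sigma'-Y_{\ell_i'}(x,g),\qquad L'=\sigma-Y_{\ell_i}(x',g').$$
By $(\ast)$, each of $L$ and $L'$ generates the relations among the standard generators of $\tau_*\mathcal F$. Treating $g$ and $\ell_i'$ as additional variables, we obtain
$$L'=LH,\tag{7}$$
with $H$ holomorphic in all variables near the base point.

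Shrink $G$, and choose a small ball $V$ about $0$ and a small $\rho_0$. We can then assume that (6) and (7) hold with bounded $w_\ell$ and $H$ wherever they are used below. All centres $z^0$ will lie in $2V$, and all radii will satisfy $\rho\le\rho_0$.

### 4.2. Good coordinates

Let $0<\varepsilon<1/4$. Call $g\in G$ *good for $(z^0,\rho)$* if no $z\in Z\cap U$ satisfies both
$$|\ell_i(z-z^0)|\le\varepsilon\rho\ \text{ for all }i\le d,\qquad \big||\ell_j(z-z^0)|-\rho\big|\le\varepsilon\rho\ \text{ for some }j>d.\tag{8}$$
Give $G$ normalized Lebesgue measure.

**Lemma 5.** *The probability that $g$ is not good is at most $C\varepsilon$, with $C$ independent of $z^0$, $\rho$ and $\varepsilon$.*

*Proof.* A point satisfying (8) has $|z-z^0|\ge\rho/4$. For $R=2^l\rho/4$, $l\ge0$, let $Z_R$ be the part of $Z\cap U$ where $R\le|z-z^0|\le2R$.

By Lelong's monotonicity theorem [D, Ch. III], the $2d$-dimensional volume of $Z$ in a ball of radius $a$ is $\lesssim a^{2d}$ near $\bar U$. It is $\gtrsim a^{2d}$ for small balls centred on $Z$. So $Z_R$ is covered by $O((R/\varepsilon\rho)^{2d})$ balls of radius $\varepsilon\rho$ centred in $Z_R$.

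If a point in such a ball satisfies (8), its centre $w$ satisfies (8) with $3\varepsilon$ in place of $\varepsilon$. The variables $\ell_i(w-z^0)$ are independent, with densities $O(R^{-2})$ on $\mathbb C$. This event therefore has probability
$$O\big((\varepsilon\rho/R)^{2d}\,\varepsilon\rho^2/R^2\big).$$
Summing over the balls and then over $R$ gives $O(\varepsilon)$. ∎

For $g,h\in G$ and $0\le i\le n$, let $g*_ih$ have its first $i$ entries from $h$ and the rest from $g$. If $g$ and $h$ are independent and uniform, each $g*_ih$ is uniform.

Fix $\varepsilon$ with $(n+1)C\varepsilon<1/3$. By Fubini's theorem, for each $(z^0,\rho)$ we can select $g=g(z^0,\rho)$ such that
$$\operatorname{Prob}_h\{\text{all }g*_ih\text{ are good for }(z^0,\rho)\}>2/3.\tag{9}$$
In particular, $g=g*_0h$ is good.

### 4.3. Cauchy division

Let $g$ be good for $(z^0,\rho)$, and write $gz^0=(x^0,y^0)$. Let $x$ range over the polydisc of radius $\varepsilon\rho$ about $x^0$. Then the spectrum of $A_j(x)$ stays at distance at least $\varepsilon\rho$ from $\Gamma_j$.

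For $u(x,y)$ holomorphic in $x$ and entire in $y$, define
$$S_ju=\frac1{2\pi i}\int_{\Gamma_j}(\zeta-A_j)^{-1}u|_{y_j=\zeta}\,d\zeta,\qquad Q_ju=\frac1{2\pi i}\int_{\Gamma_j}(\zeta-A_j)^{-1}u|_{y_j=\zeta}\,\frac{d\zeta}{\zeta-y_j}.$$
Let $\mathbf 1_j$ be the indicator of $|y_j-y_j^0|<\rho$, and let $D$ be the set where all $\mathbf 1_j=1$. Cauchy's formula gives
$$(y_j-A_j)Q_ju=\mathbf 1_ju-S_ju\qquad\text{for }y_j\notin\Gamma_j.$$
Put $S=S_1\cdots S_p$ and $K_j=\mathbf 1_{j+1}\cdots\mathbf 1_p\,Q_jS_{j-1}\cdots S_1$. Telescoping gives
$$\mathbf 1_Du-Su=\delta_gKu\qquad\text{when }y_j\notin\Gamma_j\text{ for all }j.\tag{10}$$

The set $Z\cap U$ misses the walls $y_j\in\Gamma_j$ over the $x$-polydisc. Hence $Su(x)$ is the unique coefficient vector of the section $\mathbf 1_Du$ of $\mathcal F$ in the basis of standard generators.

For $\max_j|y_j-y_j^0|\le\rho/2$, (3) gives $|K_ju|_\rho\lesssim\rho^{-1}\sup|u|_\rho$. By (2),
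$$|Ku(x,y)|\lesssim\rho^{-e}\sup_{\bar D}|u(x,\cdot)|_\rho.\tag{11}$$

From now on, $\phi\in C_c^t(V)$ satisfies $(J_k)$ and $\|\phi\|_t\le1$. The operators $S$ and $K$ act on $\Phi_\rho(z,\omega)$ with $\omega$ as a parameter.

**Lemma 6.** *If $\Phi$ is $\Phi_\rho$ or $\Phi_{2\rho}$, and $|\omega-\bar z^0|\le\rho$, then $|S\Phi(x,\omega)|_\rho\lesssim\rho^t$.*

*Proof.* Fix $x$, and let $(\xi,\eta)$ be the coordinates of $\omega$ conjugate to $(x,y)$. By Lemma 1 at the point $(x,y^0)$, on the torus we have
$$\Phi=\sum_{|\beta|\le k}\frac{(\xi-\bar x)^\beta}{\beta!}P_\beta(y,\eta)+O(\rho^t).$$
Here $P_\beta$ is the Taylor polynomial of order $k-|\beta|$ at $y^0$ of $u_\beta=\bar\partial_x^\beta\phi(x,\cdot)$.

The function $\phi$ satisfies $(J_k)$ for $\delta_g$, and $\delta_g$ commutes with $\bar\partial_x$. Hence $u_\beta$ satisfies $(J_{k-|\beta|})$ on the fibre, and $\|u_\beta\|_{t-|\beta|}\lesssim1$. Proposition 4 gives $|SP_\beta|_\rho\lesssim\rho^{t-|\beta|}$. Since $|\xi-\bar x|\lesssim\rho$, the lemma follows. ∎

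### 4.4. Changing the coordinates

Put $\gamma=\varepsilon/100$ and
$$\Omega(z^0,\rho)=\{(z,\omega):\ |z-z^0|<2\gamma\rho,\ |\omega-\bar z^0|<2\gamma\rho\}.$$

**Lemma 7.** *Let $|z^0-z^1|\le2\gamma\rho$. Let $S^0$ and $S^1$ be the operators for $(z^0,\rho)$ and $(z^1,\rho/2)$, in the coordinates selected in (9). Then on $\Omega(z^0,\rho)$,*
$$S^0\Phi_\rho-S^1\Phi_\rho=f\Psi,\qquad|\Psi|\lesssim\rho^{t-e},$$
*where $\Psi$ is holomorphic, linear in $\phi$, and independent of $t$.*

*Proof.* Choose one $h$ that lies in the event (9) for both pairs. Change $g(z^0,\rho)$ to $h$ one entry at a time. Then change $(z^0,\rho)$ to $(z^1,\rho/2)$. Finally, change $h$ to $g(z^1,\rho/2)$ one entry at a time, following the second event in reverse.

Every stage is good, so it suffices to treat one step. Let $S,S'$ be its two operators, and put $v=S\Phi_\rho$ and $v'=S'\Phi_\rho$. Lemma 6 applies to both. There are two kinds of step.

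**(i) The projection is unchanged.** Both $S'v$ and $Sv'$ are the coefficient vector of $\mathbf 1_D\mathbf 1_{D'}\Phi_\rho$, so they are equal. By (10),
$$v-v'=(v-S'v)-(v'-Sv')=\delta_{g'}K'v-\delta_gKv'.$$
The two weighted norms use the same basis and comparable radii. So (11) and Lemma 6 give $|K'v|+|Kv'|\lesssim\rho^{t-e}$. Now use (6).

**(ii) One form $\ell_i$ with $i\le d$ changes.** The centre, the radius and $D$ are unchanged. We denote the centre and radius by $z^0$ and $\rho$, and use the notation of (7). Let $\Delta\subset\mathbb C^{d+1}$ be the polydisc of radius $\varepsilon\rho$ about $\tau(z^0)$.

Over $\Delta$, both $v(x)$ and $v'(x')$ represent the section $\mathbf 1_D\Phi_\rho$ of $\tau_*\mathcal F$. By $(\ast)$ their difference lies in the image of $L$. Hence
$$\Theta=L^{-1}(v-v')=L^{-1}v-H(L')^{-1}v'$$
is holomorphic on $\Delta$ for each $\omega$.

Let $r_1$ be the distance from $\sigma'$ to $\operatorname{spec}Y_{\ell_i'}(x,g)$. Let $r_2$ be the distance from $\sigma$ to $\operatorname{spec}Y_{\ell_i}(x',g')$. Estimate each of the two terms in its own weighted norm, using (2), (3) and Lemma 6. This gives
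$$|\Theta|\lesssim\rho^{t-e}(1+\rho/r_1)^e(1+\rho/r_2)^e.$$

The mean of $\log(1+\rho/|\zeta-\lambda|)$ over a disc of radius $\varepsilon\rho/2$ is bounded independently of $\lambda$ and $\rho$. Integrating first in $\sigma'$ for $r_1$, and first in $\sigma$ for $r_2$, we see that each $\log(1+\rho/r_l)$ has bounded mean over every polydisc of that radius in $\Delta$. Since $\log|\Theta|$ is plurisubharmonic,
$$|\Theta|\lesssim\rho^{t-e}\qquad\text{on the concentric polydisc }\tfrac12\Delta.$$
By Riemann's extension theorem, $\Theta$ is holomorphic there jointly with $\omega$. Finally, (6) gives
$$v-v'=L(\tau z)\,\Theta(\tau z,\omega)=f(z)\,w_{\ell_i'}(z,g)\,\Theta(\tau z,\omega).\qquad∎$$

### 4.5. The solution operator

Let $t=s+e$, $\rho_j=2^{-j}\rho_0$ and $\Phi_j=\Phi_{\rho_j}$. For each $j$, take a smooth partition of unity $(\theta_\nu)_{\nu\in I_j}$ on $V$ with bounded overlap, such that
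$$\operatorname{supp}\theta_\nu\subset B(z_\nu,\gamma\rho_j),\qquad|D^\beta\theta_\nu|\lesssim\rho_j^{-|\beta|}.$$
Let $S_\nu$ be the operator selected for $(z_\nu,\rho_j)$, and put $\phi_\nu=\Phi_j-S_\nu\Phi_j$.

For $\nu\in I_0$, (6) and (10) give $\phi_\nu=f\Psi_\nu$, with $\Psi_\nu$ holomorphic and bounded on $\Omega(z_\nu,\rho_0)$.

Now let $\nu\in I_j$ and $\nu'\in I_{j+1}$ be such that the supports of $\theta_\nu$ and $\theta_{\nu'}$ meet. Write
$$\phi_{\nu'}-\phi_\nu=(1-S_{\nu'})(\Phi_{j+1}-\Phi_j)+(S_\nu-S_{\nu'})\Phi_j.$$
Apply Lemma 1, (6), (10) and (11) to the first term, and Lemma 7 to the second. On $\Omega(z_\nu,\rho_j)$ we obtain
$$\phi_{\nu'}-\phi_\nu=f\Psi_{\nu\nu'},\qquad|\Psi_{\nu\nu'}|\lesssim\rho_j^{s},$$
with $\Psi_{\nu\nu'}$ holomorphic. Define
$$T\phi(z)=\sum_{\nu\in I_0}\theta_\nu\Psi_\nu(z,\bar z)+\sum_{j\ge0}\ \sum_{\nu\in I_j,\ \nu'\in I_{j+1}}\theta_\nu\theta_{\nu'}\Psi_{\nu\nu'}(z,\bar z).$$

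This formula is linear in $\phi$ and does not depend on $s$. Cauchy's estimates and Lemma 2 give $\|T\phi\|_s\lesssim1$.

After multiplication by $f$, the partial sum over $j<J$ telescopes to $\sum_{\nu\in I_J}\theta_\nu\phi_\nu(z,\bar z)$. By Lemma 1, Lemma 6 and (2), this equals $\phi+O(\rho_J^{t-e+1})$. Hence $fT\phi=\phi$, and B is proved. ∎

## 5. Proof of A

We work with finitely generated modules over $\mathcal O=\mathcal O_{\mathbb C^n,0}$. Call a module *tame* if its presentations have finite loss at $0$. Adding or removing a free summand does not affect this property, because it only adds or removes zero rows of a presentation.

Let $\operatorname{Syz}^iF$ be the $i$-th syzygy module of $F$, defined up to free summands. Call $F$ *fully tame* if $\operatorname{Syz}^iF$ is tame for all $i\ge0$.

**Lemma 8.** *Let $0\to F'\to F\to F''\to0$ be exact.*

1. *If $F'$ and $F''$ have losses $\mu'$ and $\mu''$, then $F$ has loss $\mu'+\mu''$.*
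2. *If $F''$ is fully tame, then $F$ is fully tame if and only if $F'$ is.*

*Proof.* The horseshoe lemma gives a presentation
$$f=\begin{pmatrix}f'&u\\0&f''\end{pmatrix},\qquad u(\ker f'')\subset\operatorname{im}f'.$$
By coherence the inclusion holds at every $w$ near $0$. By flatness it also holds over $\mathbb C[[z-w,\bar z-\bar w]]$.

Let $(\phi',\phi'')$ satisfy $(J_\infty)$, and put $\psi''=T''\phi''$. If $(q',q'')$ is a formal solution at $w$, then $q''$ differs from the Taylor series of $\psi''$ by an element of $\ker f''$. Hence $\phi'-u\psi''$ satisfies $(J_\infty)$ for $f'$. The operator
$$T\phi=\big(T'(\phi'-u\psi''),\ \psi''\big)$$
proves the first assertion.

Next, let $\mathcal O^N\to F''$ be surjective. The fibre product $F\times_{F''}\mathcal O^N$ gives an exact sequence
$$0\to\operatorname{Syz}^1F''\to F'\oplus\mathcal O^N\to F\to0.$$
So $F'$ is tame whenever $F$ and $\operatorname{Syz}^1F''$ are. Apply this observation and the first assertion to the exact sequences $0\to\operatorname{Syz}^iF'\to\operatorname{Syz}^iF\to\operatorname{Syz}^iF''\to0$ given by the horseshoe lemma. This proves the second assertion. ∎

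In particular, if $F$ has a filtration with Cohen–Macaulay quotients, its loss is at most the sum of their multiplicities. We now show that every module is fully tame.

**Step 1: complete intersections.** Let $R=\mathcal O/I$, where $I$ is generated by a regular sequence $g_1,\dots,g_p$. We show that $R$ is fully tame by induction on $p$, the case $p=0$ being trivial.

With $I'=(g_1,\dots,g_{p-1})$ there is an exact sequence
$$0\to I'\to I\to\mathcal O/I'\to0.$$
Its ends are fully tame by induction. So $I=\operatorname{Syz}^1R$ is fully tame. The module $R$ itself is tame by B.

**Step 2: maximal Cohen–Macaulay $R$-modules.** Such a module $C$ is tame by B. Choose an exact sequence $0\to C'\to R^N\to C\to0$. Then $C'$ is zero or maximal Cohen–Macaulay, and
$$0\to I^{\oplus N}\to\operatorname{Syz}^1C\to C'\to0$$
is exact. So $\operatorname{Syz}^{i+1}C$ is tame if $\operatorname{Syz}^iC'$ is. Induction on $i$, simultaneously for all such $C$, shows that they are fully tame.

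**Step 3: arbitrary modules.** We use a standard approximation argument in the style of Auslander and Bridger. The facts about Gorenstein rings are in [BH, Ch. 3].

Assume that all modules of dimension less than $d$ are fully tame. Any module of dimension $d$ is a module over some $d$-dimensional complete intersection $R$, which is Gorenstein. We prove the following by descending induction on $j=d,\dots,0$.

*If $F$ is an $R$-module with $\operatorname{Ext}_R^i(F,R)=0$ for $1\le i\le j$, then $F$ is fully tame.*

For $j=d$, the module $F$ is zero or maximal Cohen–Macaulay, so Step 2 applies. Let $j<d$. Generators of $\operatorname{Hom}_R(F,R)$ define a map $F\to R^N$. Denote its kernel, image and cokernel by $F_0$, $\bar F$ and $F_1$.

At a prime of height at most $j$, the module $F$ is zero or maximal Cohen–Macaulay, hence reflexive. So $F_0$ vanishes at such primes. It follows that $\dim F_0<d$, so $F_0$ is fully tame, and that $\operatorname{Ext}_R^i(F_0,R)=0$ for $i\le j$. The long exact sequence then gives $\operatorname{Ext}^i_R(\bar F,R)=0$ for $1\le i\le j$.

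By construction, $\operatorname{Hom}(R^N,R)\to\operatorname{Hom}(\bar F,R)$ is surjective. Therefore $\operatorname{Ext}^i_R(F_1,R)=0$ for $1\le i\le j+1$, and $F_1$ is fully tame by the descending induction. Lemma 8 now shows that $\bar F$, and then $F$, is fully tame.

The case $j=0$ imposes no condition on $F$. This completes the induction on $d$ and proves A. ∎

## 6. Proof of C

Let $0$ be isolated in $Z$, and put $\alpha=\operatorname{ar}(0)$. Choose $L\ge\alpha$ with $\mathfrak m^L\mathcal O^r\subset\mathcal M_0$. Let $\mathcal P$ be the space of $\mathbb C^r$-valued holomorphic polynomials of degree less than $L$.

Choose a basis $h_1,\dots,h_N$ of $\mathcal P\cap\mathcal M_0$ with linearly independent initial forms. Extend it to a basis $(h_i)$ of $\mathcal P$ with the same property, and let $d_i$ be the order of $h_i$. By the definition of $\alpha$, we can write
$$h_i=fq_i\quad(i\le N),\qquad z^\beta I_r=fq_\beta\quad(|\beta|=L),$$
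where $q_i$ has order at least $d_i-\alpha$ and $q_\beta$ has order at least $L-\alpha$.

Assign each monomial of degree at least $L$ to one $z^\beta$ that divides it. Every holomorphic germ $u$ then has a linear decomposition
$$u=\sum_ic_i(u)h_i+\sum_{|\beta|=L}z^\beta u_\beta.$$
Since the initial forms are independent, $c_i(u)$ depends only on the $d_i$-jet of $u$. In this section put
$$Su=\sum_{i>N}c_i(u)h_i,\qquad Ku=\sum_{i\le N}c_i(u)q_i+\sum_\beta q_\beta u_\beta.$$
Then $u=fKu+Su$, and $S$ vanishes on $\mathcal M_0$. If $|u|\le1$ on the polydisc of radius $4\rho$, Cauchy's estimates give
$$|Su|\lesssim1,\qquad|Ku|\lesssim\rho^{-\alpha}\qquad\text{on }|z|\le2\rho.\tag{12}$$
On a punctured neighbourhood of $0$, the matrix
$$\sigma=\sum_{|\beta|=L}\bar z^\beta q_\beta\Big/\sum_{|\beta|=L}|z^\beta|^2$$
satisfies $f\sigma=I$. Its derivatives of order $l$ are $O(|z|^{-\alpha-l})$.

Let $t=s+\alpha$, and let $\phi$ satisfy $(J_k)$ with $\|\phi\|_t\le1$. Write its Taylor polynomial at $0$ as $\sum\bar z^\beta P_\beta(z)$. The jet condition gives $P_\beta\in\mathcal M_0+\mathfrak m^{k+1-|\beta|}\mathcal O^r$. Hence $SP_\beta=O(|z|^{k+1-|\beta|})$. With Lemma 1 and (12), this yields
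$$|S\Phi_\rho|\lesssim\rho^t\qquad\text{for }|z|,|\omega|\le2\rho.\tag{13}$$

Let $\chi$ be a cutoff supported in the unit ball and equal to $1$ for $|z|\le1/2$. Put $\chi_j=\chi(z/\rho_j)$, $\Phi_{-1}=0$ and $\Delta_j=\Phi_j-\Phi_{j-1}$. Define $T\phi=\sum_{j\ge0}u_j$, where
$$u_j=\Big[(1-\chi_j)\sigma\Delta_j+\chi_jK\Delta_j+(\chi_j-\chi_{j+1})\sigma S\Phi_j\Big]_{\omega=\bar z}.$$
By Lemma 1, (12), (13) and Cauchy's estimates, $|D^\beta u_j|\lesssim\rho_j^{s-|\beta|}$ on a fixed ball. Lemma 2 gives $\|T\phi\|_s\lesssim1$. Finally,
$$fu_j=\Delta_j+\chi_jS\Phi_{j-1}-\chi_{j+1}S\Phi_j,$$
so
$$f\sum_{j\le J}u_j=\Phi_J-\chi_{J+1}S\Phi_J\longrightarrow\phi.\qquad∎$$

## 7. Proof of D, and examples

Take $w=0$ and $\alpha=\operatorname{ar}(0)>\mu\ge0$. By minimality of $\alpha$, there are $l\ge1$ and
$$h\in\mathcal M_0\cap\mathfrak m^{l+\alpha-1}\mathcal O^r,\qquad h\notin\mathfrak m^l\mathcal M_0.$$
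Fix $N\ge0$ and put $\phi_\rho=\chi(z/\rho)\,h(z)\,\bar z_1^N$. For small $\rho$ this is supported in $K$ and satisfies $(J_\infty)$. Moreover, for each $\tau\ge0$,
$$\|\phi_\rho\|_\tau\lesssim\rho^{\,l+\alpha-1+N-\tau}.$$

Let $\psi$ be any smooth solution of $f\psi=\phi_\rho$. View its Taylor series at $0$ as a series in $\bar z$ with coefficients in $\mathbb C[[z]]^m$. The coefficient $q$ of $\bar z_1^N$ solves $fq=h$.

The $(l-1)$-jets of all formal solutions of $fq=h$ form an affine subspace of a finite-dimensional space. This subspace does not contain $0$, since otherwise faithful flatness would give $h\in\mathfrak m^l\mathcal M_0$. Hence $\|\psi\|_{l-1+N}\ge c>0$, with $c$ independent of $\rho$ and $\psi$.

Now take $s=l-1+N+\theta$ with $0<\theta<\min(1,\alpha-\mu)$. Then $\|\phi_\rho\|_{s+\mu}\to0$ as $\rho\to0$, while $\|\psi\|_s$ stays bounded below. Since $N$ is arbitrary, D follows. ∎

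**Example 1 (sharpness of B for every $s$).** Let $f=(z_1^e,z_2,\dots,z_p)$, which has multiplicity $e$. Adding an identity block gives examples of any size with $m-r+1=p$. On the $z_1$-axis, every solution has $\psi_1=\phi/z_1^e$.

The function $\phi=|z_1|^{s+e}$ is $C^{s+e}$ and satisfies $(J_{\lfloor s\rfloor+e})$. It has no solution in $C^{s'}$ for any $s'>s$.

The function $\phi=\bar z_1^{\lfloor s\rfloor+e}$ is smooth and satisfies $(J_{\lfloor s\rfloor+e-1})$. It has no $C^s$ solution, because $\psi_1$ would be homogeneous of degree $\lfloor s\rfloor$ on the axis without being a polynomial.

The Cohen–Macaulay hypothesis cannot be dropped from B. The row $(z_1^2,z_1z_2^L)$ has multiplicity $1$ but $\operatorname{ar}(0)\ge L+1$.

**Example 2 (the residue current can have much larger order).** Let $f=z_1^3-z_2^{3L}$ on $\mathbb C^2$. The optimal loss at $0$ is $3$ for every $L\ge1$.

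Let $\theta\ge0$ be a nonzero bump function on $[1,2]$. Test $R^f=\bar\partial(1/f)$ on the form
$$\bar z_1\,\chi(z_1)\,\frac{z_2^{2L}}{\bar z_2^{L}|z_2|^{L}}\,\theta(|z_2|/\rho)\;dz_1\wedge dz_2\wedge d\bar z_2,$$
whose $C^M$ norm is $O(\rho^{-M})$. The sum of $\bar z_1/(\partial f/\partial z_1)$ over the three sheets of $Z$ is $\bar z_2^L/z_2^{2L}$. By the Poincaré–Lelong formula, the pairing is a nonzero constant times
$$\int|z_2|^{-L}\theta(|z_2|/\rho)\,dV\asymp\rho^{2-L}.$$
Hence $M\ge L-2$, and the bound $c_n+2M$ tends to infinity with $L$.

**Example 3 (the degree bound is attained).** We use a variant of the classical examples for the effective Nullstellensatz:
$$f=(z_1^{d_1},\ z_1-z_2^{d_2},\ \dots,\ z_{m-1}-z_m^{d_m}).$$
In the coordinates $w_i=z_i-z_{i+1}^{d_{i+1}}$, $i<m$, its ideal is $(w_1,\dots,w_{m-1},z_m^{d_1\cdots d_m})$. So $\operatorname{ar}(0)=d_1\cdots d_m$, and D applies.

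**Example 4 (holomorphy is needed in A).** Let $f=x^2+y^4$ on $\mathbb R^2$. Let $\phi_\rho$ be a rescaled cutoff supported in the disc of radius $\rho/2$ about $(0,\rho)$ and equal to $1$ near its centre. Then $\|\phi_\rho\|_\tau\lesssim\rho^{-\tau}$, whereas
$$|\partial_x^{2l}(\phi_\rho/f)(0,\rho)|=(2l)!\,\rho^{-4l-4}.$$
So no constant loss is possible for this real-analytic $f$.
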